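\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\E}{\mathbb{E}}

\title{2.261-Approximation for Prize-Collecting\\ Survivable Network Design with Parallel Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prize-collecting network design with general connectivity requirements was introduced by Nagarajan, Sharma, and Williamson~\cite{NSW} in 2008. Each pair of vertices asks for a number of edge-disjoint paths and is paid a penalty for every path that is missing. They obtained a $2.54$-approximation. Hajiaghayi, Khandekar, Kortsarz, and Nutov~\cite{HKKN} later obtained the same factor for all-or-nothing penalties. To our knowledge, this factor has since been improved only for requirements of at most one.

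We give a deterministic $2.261$-approximation for arbitrary requirements when parallel copies of edges may be bought. The algorithm rounds a new relaxation that splits a solution into layers and limits how earlier layers can help later demands. The same method has two further consequences. Without any assumption on parallel edges, it gives a $2$-approximation when all demands of requirement above one are mandatory, which matches Jain's factor for the problem without penalties. With parallel edges and requirements of at most two, it gives a $2.364$-approximation for all-or-nothing submodular penalties.
\end{abstract}

\section{Introduction}

The survivable network design problem (SNDP), also called the generalized Steiner network problem, asks for a cheapest network that withstands edge failures. The input is an undirected graph $G=(V,E)$ with costs $c_e\ge 0$ and capacities $u_e\in\{1,2,\dots\}\cup\{\infty\}$, together with demands $i=1,\dots,k$. Demand $i$ consists of two distinct vertices $s_i,t_i$ and an integer requirement $r_i\ge1$. A \emph{network} $H$ buys $H_e\le u_e$ copies of each edge $e$, and it must contain $r_i$ edge-disjoint $s_i$--$t_i$ paths for every $i$. We say that \emph{parallel edges are allowed} if $u_e=\infty$ for all $e$. This is the model of Agrawal, Klein, and Ravi~\cite{AKR} and of Goemans and Bertsimas~\cite{GB}.

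In the prize-collecting version (PC-SNDP), each demand also has a penalty $\pi_i\ge0$ per missing path. If $\lambda_H(i)$ is the maximum number of edge-disjoint $s_i$--$t_i$ paths in $H$, the goal is to minimize
\[
cost(H)=\sum_{e}c_eH_e+\sum_i\pi_i\,\df_H(i),\qquad\text{where }\ \df_H(i)=\max\{0,\,r_i-\lambda_H(i)\}.
\]
A demand with $\pi_i=\infty$ is \emph{mandatory}, and the others are \emph{optional}. Several demands may share their endpoints. The model therefore covers every penalty that is a nonnegative, nonincreasing, convex function of the connectivity of a pair. When all requirements are one, PC-SNDP is the prize-collecting Steiner forest problem (PCSF).

For SNDP, the first approximation algorithms lost a factor logarithmic in the largest requirement~\cite{AKR,GB}. Jain~\cite{Jain} obtained a $2$-approximation by iterative rounding, and this is still the best known factor in general. For Steiner forest, the factor $2$ of \cite{AKR,GW} was recently improved~\cite{SF,GT}.

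For the prize-collecting versions, the standard tool is the threshold rounding of Bienstock, Goemans, Simchi-Levi, and Williamson~\cite{BGSW}, with Goemans' random choice of threshold (see \cite[Section 5.7]{WS}). It turns a factor $2$ into $1/(1-e^{-1/2})\approx2.54$. This factor was obtained for PCSF by Hajiaghayi and Jain~\cite{HJ}, and for PC-SNDP by Nagarajan, Sharma, and Williamson~\cite{NSW}. Hajiaghayi, Khandekar, Kortsarz, and Nutov~\cite{HKKN} extended it to all-or-nothing penalties, where a demand pays in full as soon as one path is missing. Their penalty may be any monotone submodular function of the set of unsatisfied demands. Applying iterative rounding directly gives only a factor $3$~\cite{HN}.

Progress beyond $2.54$ has been confined to connectivity one. Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi gave a $2$-approximation for PCSF~\cite{PCSF} and extended it to forest problems with submodular penalties~\cite{PCF}. Their algorithms grow moats and are compared with the integral optimum. The natural LP of PCSF cannot certify this factor, because its integrality gap is at least $9/4$~\cite{KOPRSV}. Higher requirements, on the other hand, are handled by Jain's algorithm, which needs a fractional solution to round. Our main result combines the two sides through a stronger relaxation.

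\begin{theorem}\label{thm:main}
If parallel edges are allowed, PC-SNDP with arbitrary requirements has a deterministic polynomial-time approximation algorithm with factor
\[
\frac{1}{2\,(1-e^{-1/4})}<2.261 .
\]
\end{theorem}

When the only optional demands are those of requirement one, the penalties cost nothing in the approximation factor, and capacities may be arbitrary. This case contains both SNDP and PCSF.

\begin{theorem}\label{thm:two}
For arbitrary capacities, PC-SNDP has a deterministic polynomial-time $2$-approximation algorithm on instances in which every demand with $r_i\ge2$ is mandatory.
\end{theorem}

The method also applies to the penalties of \cite{HKKN} in the first case beyond forests.

\begin{theorem}\label{thm:aon}
If parallel edges are allowed and all requirements are at most two, the problem with all-or-nothing monotone submodular penalties has a deterministic polynomial-time approximation algorithm with factor $1/(1-e^{-11/20})<2.364$.
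\end{theorem}

These results do not reach the factor $2$ for PC-SNDP in general. Theorems~\ref{thm:main} and~\ref{thm:aon} need parallel edges, and we do not improve $2.54$ for all-or-nothing penalties with requirements above two. Removing these restrictions remains open.

\subsection{Algorithm and Techniques}

We first explain where threshold rounding loses, then how we avoid its largest loss, and finally how we find the fractional solution that we round.

\paragraph{Threshold rounding.}
A fractional solution has edge values $x$ and deficits $z$, and gives demand $i$ connectivity $r_i-z_i$. We draw a threshold $\tau$ and fully satisfy the demands with $z_i\le\tau$. To do so, we scale $x$ by $r_i/(r_i-\tau)$ and call Jain's algorithm. The scaling factor is largest for $r_i=1$, and this case is responsible for the factor $2.54$. If we could use the factor for $r_i=2$ instead, we would get $2.261$. So the task is to satisfy the demands of requirement one without scaling the whole solution.

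\paragraph{Layers.}
Order the demands of requirement one, and split an integral solution into layers. Layer $0$ is a minimal subnetwork for the larger demands. Layer $j$ holds what must be added for the $j$-th demand in the order. Consider a cut that separates the $j$-th demand and no earlier one. By minimality, the earlier layers cannot cross it exactly once. We may therefore count them with weight $1/2$ in the constraint of this cut, and the constraint stays valid.

In the rounding we count the earlier layers with their full weight. This factor $2$ covers any deficit up to $1/2$. As a result, layer $j$ is scaled only according to the deficit of its own demand, and it is dropped when that demand is dropped. In expectation, the dropping pays for the scaling.

\paragraph{Finding the order.}
The rounding needs the order to agree with the deficits, while the deficits come from an LP that depends on the order. However, the constraints of every order hold for the optimal solution. We run the ellipsoid method and test each queried point only against the order of its own deficits. Either the point can be rounded, or we obtain a valid cutting plane.

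\paragraph{Earlier ideas that we use.}
The distinction between cuts crossed once and cuts crossed at least twice is due to Ahmadi et al.~\cite{PCSF}. They use it, together with a form of Lemma~\ref{lem:single}, to analyze a recursive algorithm for PCSF. Here it yields linear constraints. Interleaving rounding with separation is the round-or-cut method, used for example by Carr, Fleischer, Leung, and Phillips~\cite{CFLP}. The fractional $T$-join in Section~\ref{sec:aon} has the form used in the LP analysis~\cite{AKS} of Hoogeveen's algorithm for path TSP~\cite{Hoo}.

\subsection{Preliminaries}

For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. The set $S$ \emph{separates} demand $i$ if it contains exactly one of $s_i,t_i$. For $w\in\mathbb{R}^E$, we write $w(\delta(S))=\sum_{e\in\delta(S)}w_e$ and $c(w)=\sum_ec_ew_e$. We view networks as integer vectors. By Menger's theorem, $\lambda_H(i)$ is the minimum of $H(\delta(S))$ over the sets $S$ that separate $i$.

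A demand is a \emph{unit demand} if $r_i=1$, and a \emph{large demand} otherwise. Let $q$ be the number of unit demands and let $R=\max_ir_i$. We assume that the mandatory demands can be satisfied, and that costs and finite penalties are integers. Thus the optimal value $\OPT$ is an integer. Keeping only $R$ copies of an edge changes no deficit, so some optimal network has $H_e\le R$ for all $e$.

\begin{theorem}[Jain~\cite{Jain}]\label{thm:jain}
There is a deterministic polynomial-time algorithm $\textsc{Jain}(g)$ with the following guarantee. Let $g_1,\dots,g_k\ge0$ be integers. Suppose that a vector $0\le y\le u$ satisfies $y(\delta(S))\ge g_i$ whenever $S$ separates $i$. Then $\textsc{Jain}(g)$ returns a network $H$ with $\lambda_H(i)\ge g_i$ for all $i$ and $c(H)\le2c(y)$.
\end{theorem}

We say that such a vector $y$ \emph{supports} $g$. The algorithm solves its own LP and does not need to know $y$.

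\begin{lemma}\label{lem:single}
Let $H(\delta(S))=1$, and let $H'$ be obtained from $H$ by deleting the edge that crosses $S$. Then $\lambda_{H'}(i)=\lambda_H(i)$ for every demand $i$ that $S$ does not separate.
\end{lemma}
\begin{proof}
A path between two vertices on the same side of $S$ uses an even number of edges of $\delta(S)$. Since $H$ has only one such edge, no $s_i$--$t_i$ path of $H$ uses it.
\end{proof}

\section{Rounding a Layered Solution}\label{sec:round}

In this section, we define the relaxation and round any point that satisfies the constraints of its own order. Section~\ref{sec:iter} shows how to find such a point.

\subsection{The Layered Relaxation}

Let the \emph{box} be the set of pairs $(x,z)\in\mathbb{R}^E\times\mathbb{R}^k$ such that $0\le x_e\le\min\{u_e,R\}$ for all $e$, $0\le z_i\le r_i$ for all $i$, and $z_i=0$ for all mandatory $i$. The value of a point in the box is
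\[
\val(x,z)=c(x)+\sum_{i\text{ optional}}\pi_iz_i .
\]

\begin{definition}[Layout]
A \emph{layout} $L=(A,\sigma)$ consists of a set $A$ of large demands and an ordering $\sigma(1),\dots,\sigma(q)$ of all unit demands. A set $S\subseteq V$ is a \emph{$j$-cut} of $L$ if it separates $\sigma(j)$ and separates no demand of $A\cup\{\sigma(1),\dots,\sigma(j-1)\}$.
\end{definition}

\begin{definition}[Layered polytope]\label{def:Q}
The polytope $Q_L$ consists of the points $(x,z)$ of the box for which there are vectors $x^0,x^1,\dots,x^q\in\mathbb{R}^E_{\ge0}$, called \emph{layers}, with $\sum_{j=0}^qx^j\le x$ and
\begin{align}
x^0(\delta(S))&\ge r_i-z_i &&\text{for all $i\in A$ and all $S$ separating $i$,}\label{eq:large}\\
\frac12\sum_{l=0}^{j-1}x^l(\delta(S))+x^j(\delta(S))&\ge1-z_{\sigma(j)} &&\text{for all $j\in\{1,\dots,q\}$ and all $j$-cuts $S$.}\label{eq:unit}
\end{align}
\end{definition}

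We first show that these constraints are valid, whichever layout is chosen.

\begin{lemma}\label{lem:valid}
Let $H$ be a network that satisfies the mandatory demands and has $H_e\le R$ for all $e$. Then $(H,\df_H)\in Q_L$ for every layout $L$.
\end{lemma}
\begin{proof}
Put $z=\df_H$. The point $(H,z)$ lies in the box. Say that a network \emph{serves} demand $i$ if it contains $r_i-z_i$ edge-disjoint $s_i$--$t_i$ paths. Then $H$ serves every demand.

Let $H_{q+1}=H$. For $j=q,q-1,\dots,0$, choose a minimal network $H_j\le H_{j+1}$ that serves all demands of $A\cup\{\sigma(1),\dots,\sigma(j)\}$. Define $x^0=H_0$ and $x^j=H_j-H_{j-1}$ for $1\le j\le q$. These vectors are nonnegative and sum to $H_q\le H$. Constraint~\eqref{eq:large} holds because $H_0$ serves $A$.

For \eqref{eq:unit}, let $S$ be a $j$-cut. We may assume that $z_{\sigma(j)}=0$, since otherwise the right-hand side is $0$. The set $S$ separates none of the demands that $H_{j-1}$ has to serve. By Lemma~\ref{lem:single} and the minimality of $H_{j-1}$, we have $H_{j-1}(\delta(S))\ne1$. If $H_{j-1}(\delta(S))\ge2$, the first term of \eqref{eq:unit} is at least $1$, as $\sum_{l<j}x^l=H_{j-1}$. If $H_{j-1}(\delta(S))=0$, then $x^j(\delta(S))=H_j(\delta(S))\ge1$, because $H_j$ serves $\sigma(j)$.
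\end{proof}

\begin{lemma}\label{lem:compact}
Each $Q_L$ is the projection of a polytope given by a linear system of polynomial size. The system can be written down from $L$ in polynomial time.
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, the constraints \eqref{eq:large} for one demand $i$ say that the capacities $x^0$ admit an $s_i$--$t_i$ flow of value $r_i-z_i$.

Next, fix $j$, and form a graph $G_j$ by identifying the two endpoints of each demand in $A\cup\{\sigma(1),\dots,\sigma(j-1)\}$. The $j$-cuts correspond to the cuts of $G_j$ that separate $\sigma(j)$. If the endpoints of $\sigma(j)$ coincide in $G_j$, there is no $j$-cut. Otherwise, the constraints \eqref{eq:unit} for $j$ say that the capacities $\frac12\sum_{l<j}x^l+x^j$ admit a flow of value $1-z_{\sigma(j)}$ between these endpoints in $G_j$.

All capacities and flow values are linear in the variables, so it suffices to add at most $k$ sets of flow variables.
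\end{proof}

The rounding uses just one layout, which is read off from the deficits.

\begin{definition}[Consistent point]
The layout $L(z)=(A,\sigma)$ is defined as follows. The set $A$ contains the large demands with $z_i\le r_i-1$. The ordering $\sigma$ lists the unit demands by nondecreasing $z_i$, with ties broken by index. A point $(x,z)$ is \emph{consistent} if $(x,z)\in Q_{L(z)}$.
\end{definition}

For a threshold $\tau\in[0,1/2]$, define the \emph{targets}
\[
g_i(\tau)=\begin{cases}r_i&\text{if }z_i\le\tau,\\ \lfloor r_i-z_i\rfloor&\text{otherwise.}\end{cases}
\]
Algorithm~\ref{alg:round} tries every target vector that can arise in this way.

\begin{algorithm}[ht]
\caption{Rounding a consistent point}\label{alg:round}
\textbf{Input:} A consistent point $(x,z)$.\\
\textbf{Output:} A network that satisfies all mandatory demands.
\begin{algorithmic}[1]
\Procedure{Round}{$x,z$}
\For{$\tau\in\{0\}\cup\{z_i:z_i\le1/2\}$}
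\State $H_\tau\gets\textsc{Jain}(g(\tau))$
\EndFor
\State \Return the network $H_\tau$ that minimizes $cost(H_\tau)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We treat Theorems~\ref{thm:main} and~\ref{thm:two} together. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] Parallel edges are allowed, and $\kappa\ge2$ is an integer such that every optional large demand has $r_i\ge\kappa$. Put $\mu(\tau)=\kappa/(\kappa-\tau)$ and $\gamma=\kappa(1-e^{-1/(2\kappa)})$.
\item[(b)] Every large demand is mandatory. Put $\mu(\tau)=1$ and $\gamma=1/2$.
\end{enumerate}
In both cases $\mu(\tau)\ge1$ and $0<\gamma\le1/2$.

Fix a consistent point $(x,z)$, its layout $L(z)=(A,\sigma)$, and layers $x^0,\dots,x^q$ as in Definition~\ref{def:Q}. Abbreviate $\zeta_j=z_{\sigma(j)}$, so that $\zeta_1\le\dots\le\zeta_q$. For $\tau\in[0,1/2]$, let
\begin{equation}\label{eq:d}
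d(\tau)=\sum_{j\ge1:\ \zeta_j\le\tau}\frac{x^j}{1-\zeta_j},
\qquad
y(\tau)=\min\{u,\ \mu(\tau)\,x^0+d(\tau)\},
\end{equation}
where the minimum is taken coordinatewise.

Lemma~\ref{lem:support} shows that $y(\tau)$ supports the targets. Lemmas~\ref{lem:edges} and~\ref{lem:pen} then bound the expected edge cost and the expected penalty for a random $\tau$.

\begin{lemma}\label{lem:support}
For every $\tau\in[0,1/2]$, the vector $y(\tau)$ supports $g(\tau)$.
\end{lemma}
\begin{proof}
Write $y=y(\tau)$. We have $0\le y\le u$. We also have $y\ge\mu(\tau)x^0$. In case (a), this is because $u$ is infinite. In case (b), it is because $\mu(\tau)x^0=x^0\le x\le u$. Let $S$ separate a demand $i$ with $g_i(\tau)\ge1$.

\emph{Large demands.} Since $g_i(\tau)\ge1$, either $z_i\le\tau\le1/2$ or $r_i-z_i\ge1$. Both imply $i\in A$. Constraint \eqref{eq:large} gives
\[
y(\delta(S))\ge\mu(\tau)(r_i-z_i).
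\]
If $i$ is mandatory or $z_i>\tau$, then $g_i(\tau)\le r_i-z_i$, and we are done. Otherwise we are in case (a), with $r_i\ge\kappa$ and $z_i\le\tau$. Then
\[
\mu(\tau)(r_i-z_i)\ge\frac{\kappa r_i-\kappa\tau}{\kappa-\tau}\ge\frac{\kappa r_i-r_i\tau}{\kappa-\tau}=r_i .
\]

\emph{Unit demands.} Now $g_i(\tau)=1$ forces $z_i\le\tau$. If $S$ separates some $i'\in A$, then $y(\delta(S))\ge x^0(\delta(S))\ge r_{i'}-z_{i'}\ge1$. If $y_e=u_e$ for some $e\in\delta(S)$, then again $y(\delta(S))\ge1$. Assume that neither happens.

Let $j$ be the smallest index such that $S$ separates $\sigma(j)$. Then $S$ is a $j$-cut, and $\zeta_j\le z_i\le\tau$. Hence, on $\delta(S)$, the vector $y$ contains each of $x^0,\dots,x^{j-1}$ with coefficient at least $1$, and it contains $x^j$ with coefficient $1/(1-\zeta_j)$. Since $\zeta_j\le1/2$, we have $1\ge\frac1{2(1-\zeta_j)}$. Therefore
\[
y(\delta(S))\ge\frac1{1-\zeta_j}\left(\frac12\sum_{l=0}^{j-1}x^l(\delta(S))+x^j(\delta(S))\right)\ge1,
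\]
where the last step is \eqref{eq:unit}.
\end{proof}

\begin{lemma}\label{lem:edges}
If $\tau$ is uniform on $[0,\gamma]$, then
\[
\E[c(d(\tau))]\le\sum_{j=1}^qc(x^j)\qquad\text{and}\qquad\E[2c(y(\tau))]\le c(x)/\gamma .
\]
The first inequality holds for every choice of $\gamma\in(0,1/2]$.
\end{lemma}
\begin{proof}
If $\zeta_j>\gamma$, layer $j$ never appears in $d(\tau)$. Otherwise, its expected coefficient is
\[
\frac{\gamma-\zeta_j}{\gamma}\cdot\frac1{1-\zeta_j}=\frac{\gamma-\zeta_j}{\gamma-\gamma\zeta_j}\le1 .
\]
This proves the first inequality. In case (a),
\[
\E[2\mu(\tau)]=\frac2\gamma\int_0^\gamma\frac{\kappa}{\kappa-\tau}\,d\tau=\frac{2\kappa}{\gamma}\ln\frac{\kappa}{\kappa-\gamma}=\frac1\gamma,
\]
because $(\kappa-\gamma)/\kappa=e^{-1/(2\kappa)}$. In case (b), $2\mu(\tau)=2=1/\gamma$. Using $2\le1/\gamma$, we conclude that
\[
\E[2c(y(\tau))]\le\frac{c(x^0)}{\gamma}+2\sum_{j=1}^qc(x^j)\le\frac{c(x)}{\gamma}.\qedhere
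\]
\end{proof}

\begin{lemma}\label{lem:pen}
If $\tau$ is uniform on $[0,\gamma]$, then $\E[r_i-g_i(\tau)]\le z_i/\gamma$ for every demand $i$.
\end{lemma}
\begin{proof}
The difference $r_i-g_i(\tau)$ is $0$ if $z_i\le\tau$, and $\lceil z_i\rceil$ otherwise. For $z_i\le1$, its expectation is $\Pr[\tau<z_i]\le z_i/\gamma$. For $z_i>1$, it equals $\lceil z_i\rceil\le2z_i\le z_i/\gamma$.
\end{proof}

\begin{lemma}\label{lem:round}
Given a consistent point $(x,z)$, the procedure \textsc{Round} runs in polynomial time and returns a network $H$ that satisfies the mandatory demands and has $cost(H)\le\val(x,z)/\gamma$.
\end{lemma}
\begin{proof}
The procedure makes at most $k+1$ calls to \textsc{Jain}. A mandatory demand has $z_i=0$, so its target is always $r_i$.

Take any $\tau\in[0,\gamma]$, and let $\tau'$ be the largest threshold tried by the procedure with $\tau'\le\tau$. Then $g(\tau')=g(\tau)$. By Lemma~\ref{lem:support} and Theorem~\ref{thm:jain},
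\[
cost(H)\le cost(H_{\tau'})\le2c(y(\tau))+\sum_{i\text{ optional}}\pi_i\,(r_i-g_i(\tau)).
\]
Now average over $\tau$ and apply Lemmas~\ref{lem:edges} and~\ref{lem:pen}.
\end{proof}

Let $Q=\bigcap_LQ_L$, where $L$ ranges over all layouts. By Lemma~\ref{lem:valid}, $Q$ is a relaxation of PC-SNDP, and every point of $Q$ is consistent. PCSF falls under case (b), so we obtain the following contrast with the lower bound of $9/4$ for the natural LP~\cite{KOPRSV}.

\begin{corollary}
For PCSF, the relaxation $Q$ has integrality gap at most $2$.
\end{corollary}

\section{The Iterative Algorithm}\label{sec:iter}

It remains to find a consistent point of value at most $\OPT$. We do not know how to optimize over $Q$, and we do not need to. For an integer budget $B$, Algorithm~\ref{alg:main} runs the ellipsoid method on
\[
K_B=\{(x,z)\in Q:\val(x,z)\le B\}
\]
and interrupts it at the first consistent point within the budget.

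We use the following result of Gr\"otschel, Lov\'asz, and Schrijver~\cite[Theorem 6.4.1]{GLS}. Suppose that we are given a strong separation oracle for a rational polyhedron, and a bound on the encoding length of the inequalities in some description of it. Then the ellipsoid method, in oracle-polynomial time, either finds a point of the polyhedron or correctly reports that it is empty. We may assume that the method queries the oracle on a point before it outputs that point.

\begin{algorithm}[ht]
\caption{Iterative algorithm for PC-SNDP}\label{alg:main}
\textbf{Input:} An instance of PC-SNDP.\\
\textbf{Output:} A network that satisfies all mandatory demands.
\begin{algorithmic}[1]
\Function{Search}{$B$}
\State Start the ellipsoid method on $K_B$
\For{each point $(x,z)$ that it queries}
\If{$(x,z)$ is outside the box or $\val(x,z)>B$}
\State Answer with a violated constraint
\ElsIf{$(x,z)\notin Q_{L(z)}$}
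\State Answer with an inequality that is valid for $Q_{L(z)}$ and violated by $(x,z)$\label{line:cut}
\Else
\State \Return $(x,z)$
\EndIf
\EndFor
\State \Return \emph{failure}
\EndFunction
\Procedure{Main}{}
\State By binary search, find an integer $B$ such that \textsc{Search}$(B)$ succeeds and \textsc{Search}$(B-1)$ fails
\State \Return \textsc{Round}(\textsc{Search}$(B)$)
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:search}
\textsc{Search}$(B)$ runs in polynomial time. Any point that it returns is consistent and has value at most $B$. If $B\ge\OPT$, it returns a point.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compact}, we can write $Q_L=\{v:\exists w,\ Mv+Nw\le b\}$ with a system of polynomial size. Membership in $Q_L$ can thus be tested by linear programming. If $v\notin Q_L$, Farkas' lemma gives a vertex $\eta$ of
\[
\{\eta\ge0:\ \eta^{\top}N=0,\ \mathbf 1^{\top}\eta=1\}
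\]
with $\eta^{\top}Mv>\eta^{\top}b$, and we can compute it in polynomial time. The inequality $\eta^{\top}Mv'\le\eta^{\top}b$ holds for all $v'\in Q_L$. This implements Line~\ref{line:cut}.

The inequalities that arise from such vertices describe $Q_L$, and their encoding length has a polynomial bound that does not depend on $L$. Hence $K_B$ also has a description by inequalities of polynomial encoding length.

Until the function returns, each answer is an inequality that is valid for $K_B$ and violated by the queried point. The run is therefore an initial part of a run of the ellipsoid method with a true separation oracle for $K_B$, and it takes polynomial time. The tests in the loop ensure that a returned point is consistent and has value at most $B$.

Finally, let $B\ge\OPT$. By Lemma~\ref{lem:valid}, $K_B$ is nonempty. An uninterrupted run would eventually query a point of $K_B$. That point is consistent and has value at most $B$, so the function returns at this query or earlier.
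\end{proof}

\begin{lemma}\label{lem:find}
A consistent point of value at most $\OPT$ can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
\textsc{Search} fails for $B=-1$. It succeeds for $B=R\sum_ec_e+\sum_{i\text{ optional}}\pi_ir_i$, which is at least $\OPT$. Binary search maintains a failing lower end and a succeeding upper end, so it finds an integer $B$ such that $B$ succeeds and $B-1$ fails. By Lemma~\ref{lem:search}, the failure implies $B-1<\OPT$. Since $\OPT$ is an integer, $B\le\OPT$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
By Lemmas~\ref{lem:round} and~\ref{lem:find}, Algorithm~\ref{alg:main} runs in polynomial time and returns a network of cost at most $\OPT/\gamma$. If parallel edges are allowed, case (a) holds with $\kappa=2$, and
\[
\frac1\gamma=\frac1{2(1-e^{-1/4})}=2.2604\ldots
\]
If all large demands are mandatory, case (b) holds and $1/\gamma=2$.
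\end{proof}

The same proof gives more when no optional demand has a small requirement above one.

\begin{corollary}
Suppose that parallel edges are allowed, and that every optional demand has $r_i=1$ or $r_i\ge\kappa$, where $\kappa\ge2$. Then Algorithm~\ref{alg:main} has approximation factor
\[
\frac1{\kappa(1-e^{-1/(2\kappa)})}=2+\frac1{2\kappa}+O(\kappa^{-2}).
\]
\end{corollary}

\subsection{All-or-nothing penalties}\label{sec:aon}

We now prove Theorem~\ref{thm:aon}. Parallel edges are allowed, all requirements are $1$ or $2$, and
\[
cost(H)=c(H)+f(\{i:\lambda_H(i)<r_i\}).
\]
Here $f$ is a monotone submodular function with $f(\emptyset)=0$. It is given by a value oracle and takes integer values of polynomial encoding length.

A layout $L$ is now an ordering of all the demands. It induces an ordering $\sigma$ of the unit demands. Let $U_i$ be the set of demands that come after $i$, and put $a_i=f(U_i\cup\{i\})-f(U_i)$. A \emph{$j$-cut} is now a set that separates $\sigma(j)$ and none of $\sigma(1),\dots,\sigma(j-1)$. It may separate large demands.

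The polytope $Q'_L$ consists of the points $(x,z,p)\in[0,2]^E\times[0,1]^k\times[0,f(\{1,\dots,k\})]$ that satisfy $p\ge\sum_ia_iz_i$ and have nonnegative layers with $\sum_jx^j\le x$ such that
\begin{itemize}
\item constraint \eqref{eq:unit} holds for all $j$ and all $j$-cuts, and
\item $x^0(\delta(S))\ge2(1-z_i)$ whenever $S$ separates a large demand $i$.
\end{itemize}
The value of a point is $c(x)+p$. The point is \emph{consistent} if it lies in $Q'_L$ for the layout that sorts the demands by nondecreasing $z_i$, with ties broken by index.

\begin{lemma}\label{lem:aonfind}
A consistent point of value at most $\OPT$ can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
Let $H\le2$ be an optimal network, let $W$ be its set of unsatisfied demands, and let $z$ be the indicator vector of $W$. We claim that $(H,z,f(W))\in Q'_L$ for every $L$. By submodularity,
\[
\sum_{i\in W}a_i\le\sum_{i\in W}\bigl(f((U_i\cap W)\cup\{i\})-f(U_i\cap W)\bigr)=f(W).
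\]
Define $H_q\ge\dots\ge H_0$ and the layers as in Lemma~\ref{lem:valid}. This time, $H_j$ is minimal subject to satisfying the large demands outside $W$ and the demands of $\{\sigma(1),\dots,\sigma(j)\}\setminus W$. The constraints on $x^0$ then hold.

Suppose that $H_{j-1}(\delta(S))=1$ for a $j$-cut $S$. Then $S$ separates no large demand outside $W$, since such a demand needs two crossing edges. It separates no earlier unit demand either. Lemma~\ref{lem:single} now contradicts the minimality of $H_{j-1}$. Hence $H_{j-1}(\delta(S))\ne1$, and \eqref{eq:unit} follows as before. This proves the claim.

The flow formulation of Lemma~\ref{lem:compact} applies to $Q'_L$, with only the earlier unit demands identified in $G_j$. The proofs of Lemmas~\ref{lem:search} and~\ref{lem:find} use only such a formulation, the validity of every layout, and an efficient rule for choosing the layout. They apply with the initial upper budget $f(\{1,\dots,k\})$.
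\end{proof}

Fix a consistent point and its layers. For $\tau\in[0,1/2]$, call demand $i$ \emph{selected} if $z_i\le\tau$. Define $\zeta_j$ and $d(\tau)$ as in Section~\ref{sec:round}, and put
\[
X(\tau)=\frac{c(x^0)}{1-\tau},\qquad D(\tau)=c(d(\tau)).
\]
We build two networks for the selected demands. The second uses a theorem of Edmonds and Johnson~\cite{EJ}. If $|T|$ is even and $w\ge0$ satisfies $w(\delta(S))\ge1$ whenever $|S\cap T|$ is odd, then a minimum-cost $T$-join costs at most $c(w)$. Such a join can be found in polynomial time.

\begin{lemma}\label{lem:twonets}
From the set of selected demands, we can compute in polynomial time two networks $N_1$ and $N_2$, each satisfying all selected demands, with
\[
c(N_1)\le2X(\tau)+2D(\tau),\qquad c(N_2)\le\tfrac53X(\tau)+\tfrac83D(\tau).
\]
\end{lemma}
\begin{proof}
Let $y'=x^0/(2(1-\tau))+d(\tau)$. We first show that $y'(\delta(S))\ge1$ whenever $S$ separates a selected demand. For a selected large demand, this follows from $x^0(\delta(S))\ge2(1-\tau)$. For a selected unit demand, let $j$ be the smallest index such that $S$ separates $\sigma(j)$. Then $S$ is a $j$-cut and $\zeta_j\le\tau\le1/2$. Each of $x^0,\dots,x^{j-1}$ has coefficient at least $\frac1{2(1-\zeta_j)}$ in $y'$, and $x^j$ has coefficient $\frac1{1-\zeta_j}$. So \eqref{eq:unit} gives $y'(\delta(S))\ge1$.

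\emph{The first network.} The vector $x^0/(1-\tau)+d(\tau)$ dominates $y'$, and it has value at least $2$ on every cut that separates a selected large demand. It therefore supports the full requirements of the selected demands. Theorem~\ref{thm:jain} gives $N_1$.

\emph{The second network.} Apply Theorem~\ref{thm:jain} with target $1$ for each selected demand and target $0$ for the others. Let $F$ be a spanning forest of the result. Then
\[
c(F)\le2c(y')=X(\tau)+2D(\tau).
\]
Let $F_2\subseteq F$ be the union of the paths in $F$ that join the endpoints of the selected large demands. Let $T$ be the set of odd-degree vertices of $F_2$, let $J$ be a minimum-cost $T$-join in $G$, and put $N_2=F+J$. All degrees in $F_2+J$ are even. A cut that separates a selected large demand is thus crossed by $F_2+J$ a positive and even number of times. Hence $N_2$ satisfies all selected demands.

To bound $c(J)$, consider
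\[
w=\frac13\left(\frac{x^0}{1-\tau}+F_2\right).
\]
If $|S\cap T|$ is odd, then $F_2(\delta(S))$ is odd. If $F_2(\delta(S))\ge3$, then $w(\delta(S))\ge1$. Otherwise a single edge of $F_2$ crosses $S$. This edge lies on the path of some selected large demand, and that path crosses $S$ exactly once. So $S$ separates this demand, and $w(\delta(S))\ge(2+1)/3=1$. It follows that $c(J)\le c(w)\le(X(\tau)+c(F))/3$, and
\[
c(N_2)\le\tfrac43c(F)+\tfrac13X(\tau)\le\tfrac53X(\tau)+\tfrac83D(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aon}]
Find a consistent point $(x,z,p)$ by Lemma~\ref{lem:aonfind}. Compute $N_1$ and $N_2$ for every $\tau\in\{0\}\cup\{z_i:z_i\le1/2\}$, and return the network $H$ of least total cost. This covers every set of selected demands that arises for $\tau\in[0,1/2]$.

Average the two bounds of Lemma~\ref{lem:twonets} with weights $5/11$ and $6/11$. Since $f$ is monotone, every $\tau\in[0,1/2]$ satisfies
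\[
cost(H)\le\tfrac{20}{11}X(\tau)+\tfrac{26}{11}D(\tau)+f(\{i:z_i>\tau\}).
\]
Let $\gamma=1-e^{-11/20}$, so that $\gamma<1/2$ and $1/\gamma=2.3637\ldots>26/11$. Draw $\tau$ uniformly from $[0,\gamma]$. For the first term,
\[
\tfrac{20}{11}\,\E[X(\tau)]=\frac{20}{11\gamma}\ln\frac1{1-\gamma}\cdot c(x^0)=\frac{c(x^0)}\gamma .
\]
For the second, the computation in Lemma~\ref{lem:edges} gives $\frac{26}{11}\E[D(\tau)]\le\frac1\gamma\sum_{j\ge1}c(x^j)$. For the third, the set $\{i:z_i>\tau\}$ is a suffix of the layout, so its $f$-value is the sum of its $a_i$. Hence
\[
\E[f(\{i:z_i>\tau\})]\le\frac1\gamma\int_0^1f(\{i:z_i>\tau\})\,d\tau=\frac1\gamma\sum_ia_iz_i\le\frac p\gamma .
\]
Adding the three bounds gives $cost(H)\le(c(x)+p)/\gamma\le\OPT/\gamma$.
\end{proof}

\end{document}
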